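\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Minimum distances of primitive narrow-sense BCH codes via counting good zero-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that primitive narrow-sense BCH codes attain their designed
distances in a range that extends to a fixed power of the length. Let
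$q$ be a power of a prime $p$, and let $\delta>2p$ be prime to $p$. We
prove that the $q$-ary code of length $q^m-1$ and designed distance
$\delta$ has minimum distance $\delta$ whenever $q^m\geq(2\delta)^{50p}$,
subject to a quadratic residue condition when $p$ and $\delta$ are both
odd. For binary codes, this replaces the factorial threshold in Farr's
classical theorem by a polynomial one. For every $q$, it proves the
conjecture of Ding, Du and Zhou on the designed distance $q^t+1$ for all
$m\geq50p(t+2)$, with no divisibility condition on $m$. The proof counts
good zero-sets as points of an algebraic variety, whose $i$-th Betti
number we bound by $(2\delta)^{24pi}$.
\end{abstract}

\section{Introduction}
The codes of Hocquenghem \cite{Hoc} and of Bose and Ray-Chaudhuri
\cite{BR} are among the oldest and most widely used error-correcting
codes. They come with a prescribed lower bound on the minimum distance.
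The true value, however, is unknown for most parameters, even in the
primitive narrow-sense case; see Charpin's survey \cite{Charpin}.

We fix a prime $p$, a power $q=p^e$ and a positive integer $m$, and put
$n=q^m-1$. For $2\leq\delta\leq n$, we write $\cC_{(q,m,\delta)}$ for the
primitive narrow-sense BCH code over $\F_q$ with length $n$ and designed
distance $\delta$. Its minimum distance $d$ and its Bose distance $d_B$,
the largest designed distance that gives the same code, satisfy
$d\geq d_B\geq\delta$. MacWilliams and Sloane
\cite[Research Problem 9.1]{MS} asked when equality holds.

Most known answers concern designed distances of a special shape.
Classical examples are the divisors of $n$, the numbers $q^t-1$
\cite[Ch.~9]{MS}, and the binary families of Kasami and Lin \cite{KL}.
Many families were added recently by Chen et al.\ \cite{Chen1,Chen2},
Zheng \cite{Zheng,Zheng2} and Xie et al.\ \cite{Xie}; the last paper
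contains an up-to-date list. A test case is the conjecture of Ding, Du
and Zhou \cite[Conjecture~2]{DDZ} that $d=d_B$ for
$\cC_{(q,m,q^t+1)}$. It is known when $t$ is a proper divisor of $m$
\cite[Theorem~8]{Chen2}, when $t=2r$ and $5r\mid m$ or $t=3r$ and
$8r\mid m$ \cite[Theorem~9]{Zheng}, and in some cases with $t>m/2$
\cite{DDZ,SB}. On the other hand, $d-d_B$ is unbounded in general
\cite{ZYZYX}.

For designed distances of no special shape, the main result is Farr's
theorem \cite[p.~259]{MS}: for odd $\delta$, the binary code
$\cC_{(2,m,\delta)}$ has minimum distance $\delta$ if
\begin{equation}\label{farr}
2^m>2\left(\tfrac{\delta+1}{2}\right)!.
\end{equation}
This covers $\delta$ up to the order of $\log n/\log\log n$. The
thresholds in Cohen's work on covering radii \cite{Cohen} and in the
analogous results for binary Goppa codes \cite{MM,LL} are also
superexponential in $\delta$. We know of no counterpart of Farr's theorem
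for odd $q$.

In this paper, we obtain a threshold that is polynomial in $\delta$, in
every characteristic. We use the following notion of Zheng \cite{Zheng},
which grew out of the locator criterion in \cite{Chen1}.
\begin{definition}
A set $\cA\subseteq\F_{q^m}$ containing $0$ is an \emph{$\F_q$-good
zero-set} if the derivative of $P_\cA(T)=\prod_{a\in\cA}(T-a)$ maps $\cA$
into a single coset of $\F_q^*$ in $\F_{q^m}^*$.
\end{definition}

Zheng proved that $d(\cC_{(q,m,\delta)})=\delta$ exactly when such a set
of cardinality $\delta+1$ exists, and constructed these sets for several
families of cardinalities. We prove their existence by counting. Our main
result, Theorem~\ref{main}, states that
\[
d\bigl(\cC_{(q,m,\delta)}\bigr)=\delta
\qquad\text{if}\qquad \delta>2p,\quad p\nmid\delta,\quad
q^m\geq(2\delta)^{50p},
\]
provided that $(-1)^{(\delta-1)/2}\delta$ is a square in $\F_{q^m}$ when
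$p$ and $\delta$ are both odd. In particular, binary codes attain every
odd designed distance up to $\frac12n^{1/100}$, and we also estimate
their number of minimum-weight codewords. The conjecture of Ding, Du and
Zhou follows for all $q$, all $t$ and all $m\geq50p(t+2)$. We have not
optimized the constant $50$, and the explicit families cited above remain
stronger for small $m$.

The sets that we count are the points of a variety on which a symmetric
group acts. The general bound for its total Betti number is
$\delta^{O(\delta)}$, which would only give another threshold like
\eqref{farr}. We show instead that its $i$-th cohomology group is spanned
by classes invariant under even permutations of all but $O(pi)$
coordinates. To do so, we degenerate the variety so that the coordinates
collide in clusters, and prove that different clusters behave
independently.

The general strategy has several precedents. Church, Ellenberg and Farb
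\cite{CEF} related representation stability to point counts, and Sawin
\cite{Sawin} studied factorization statistics by combining vanishing
cycles with Katz's Betti number bounds. The induction in Section~IV is
modeled on the way homological stability is deduced from vanishing lines
for cells by Galatius, Kupers and Randal-Williams \cite{GKRW} and by
Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW}. No theorem of
these four papers is used.

Section~II collects the results that we quote. Section~III introduces the
varieties of good zero-sets, and Section~IV bounds their cohomology.
Section~V derives the consequences for BCH codes, and Section~VI records
what remains open. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}
\subsection{BCH codes and good zero-sets}
The code $\cC_{(q,m,\delta)}$ consists of the vectors
$(c_a)_{a\in\F_{q^m}^*}$ over $\F_q$ with $\sum_ac_aa^i=0$ for
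$1\leq i<\delta$.

\begin{lemma}[{\cite[Theorems 1, 3, 5 and Corollary 1]{Zheng}}]\label{zheng}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $2\leq\delta\leq n$, we have $d(\cC_{(q,m,\delta)})=\delta$ if
and only if $\F_{q^m}$ contains an $\F_q$-good zero-set of cardinality
$\delta+1$.
\item Let $s\geq1$ be prime to $p$, let $\beta\in\F_{q^m}^*$, and let
$H\in\F_{q^m}[T]$ be monic. If $\beta+T^sH(T)^p$ splits over $\F_{q^m}$,
then its roots are simple and nonzero, and together with $0$ they form an
$\F_q$-good zero-set.
\item Suppose that $\F_{q^l}$ contains an $\F_q$-good zero-set of
cardinality $t$, and let $l\mid h$. Then $\F_{q^h}$ contains one of
cardinality $tp^u$ for each $0\leq u\leq e(h-l)$, and one of cardinality
$1+v(t-1)$ for each positive divisor $v$ of $(q^h-1)/(q^l-1)$.
\end{enumerate}
\end{lemma}

\subsection{\'Etale cohomology}
Until the end of Section~IV, varieties are separated schemes of finite
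type over $\K=\overline{\F}_p$, and $X_{(x)}$ denotes the henselization
of $X$ at a closed point $x$. Fix an odd prime $\ell\neq p$ and put
$\Lambda=\F_\ell$. All index sets have fewer than $\ell$ elements, so
representations of their symmetric groups over $\Lambda$ are semisimple.

A \emph{complex} is an object of the bounded derived category of \'etale
sheaves of $\Lambda$-vector spaces whose cohomology sheaves $\cH^i$ are
constructible. Equivariant complexes are defined in the same way from
equivariant sheaves, and exact functors are applied to them termwise. We
write $\cF\in D^{\geq a}$ if $\cH^i(\cF)=0$ for $i<a$. The \emph{depth}
of $\cF$ is
\[
\dep\cF=\sup\{a\in\mathbb Z:\cF\in{}^{\mathrm p}D^{\geq a}\},
\]
where ${}^{\mathrm p}D$ is the middle perverse $t$-structure. Thus
$\Lambda$ has depth $a$ on a smooth variety of dimension $a$. Below,
$\iota$ is a closed immersion and $j$ is an open immersion. We use the
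following standard facts.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item Depth can be computed on the henselizations at closed points. It
does not decrease on passing to a direct summand, and
$\dep\cF[1]=\dep\cF-1$. The middle term of a distinguished triangle has
depth at least the minimum of the other two. If $\dep\cF\geq a$ on a
variety of dimension at most $c$, then $\cF\in D^{\geq a-c}$
\cite[\S4.0]{BBD}.
\item Finite direct images preserve depth, as does extension by zero from
the nonvanishing locus of a function. The functors $\iota^!$ and $Rj_*$
do not decrease depth, and $\dep(\cF\boxtimes\cG)\geq\dep\cF+\dep\cG$
\cite[1.4.16, 4.1.3, 4.2.8]{BBD}.
\item Let $W$ be open in a closed subset of $\A^N$ defined by $c$
equations. A complex in $D^{\geq0}$ on $W$ with locally constant
cohomology has depth at least $N-c$. This follows from (E1) and (E2) by
imposing one equation at a time.
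\item The functors $\iota^!$ and $Rj_*$ commute with external product by
a fixed complex \cite[Th.\ finitude]{SGA}.
\item For a function $\lambda\colon X\to\A^1$, the nearby cycles
$R\Psi_\lambda\Lambda$ form a complex in $D^{\geq0}$ on
$\lambda^{-1}(0)$. Its stalk at $x$ is the cohomology of the Milnor fiber
$X_{(x)}\times_{\A^1_{(0)}}\operatorname{Spec}\bar F$, where $\bar F$ is
a separable closure of the function field $F$ of $\A^1_{(0)}$. It equals
$\Lambda$ if $\lambda$ is smooth, and it has depth at least $b$ if the
generic fiber is smooth of dimension $b$. Nearby cycles commute with
finite direct images, and they take fiber products over $\A^1$ to
external products \cite[\S4]{Illusie}.
\item Let $j$ be the inclusion of the complement of a hyperplane
$D\subset\A^b$. If a locally constant sheaf $\cL$ on this complement is
tamely ramified at the generic point of $D$, then every
$(R^ij_*\cL)|_D$ is locally constant. This follows from Abhyankar's
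lemma; see the appendix to \cite[Th.\ finitude]{SGA}.
\item Let $\mathbb G_m$ act on $\A^N$ with positive weights. If $\cF$ is
a $\mathbb G_m$-equivariant complex on a stable closed subvariety $X$
containing $0$, then $H^i(X,\cF)\cong\cH^i(\cF)_0$ \cite{Springer}.
\item If $X\subseteq\A^N$ is defined by $c$ equations of degree at most
$\delta$, then
$\sum_i\dim H^i_c(X,\mathbb Q_\ell)\leq6\cdot2^c(c\delta+3)^{N+1}$
\cite{Katz}.
\end{enumerate}

The next lemma is a form of an observation of Verdier \cite{Verdier}. A
proof is included in the appendix.
\begin{lemma}\label{tame}
A continuous finite-dimensional representation of
$\operatorname{Gal}(\bar F/F)$ over $\Lambda$ is tame if it is isomorphic
to its pullback under $\lambda\mapsto c\lambda$ for every $c\in\K^*$.
\end{lemma}

\section{Varieties of good zero-sets}
Let $I$ be a nonempty finite set, and write $|I|=s+pb$ with $0\leq s<p$.
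Let $S_I$ be its symmetric group. Put $\Gamma_I=S_I$ if $p=2$, and let
$\Gamma_I$ be the alternating group if $p$ is odd. We identify $\A^b$
with the space of monic polynomials $G$ of degree $b$. For
$(G,\lambda)\in\A^b\times\A^1$, set
\begin{equation}\label{P}
P(T)=\begin{cases}
G(T^p)+\lambda T&\text{if }s=0,\\
T^sG(T^p)+\lambda&\text{if }s>0.
\end{cases}
\end{equation}
Let $X_I\subseteq\A^I$ be the closed subscheme of points $x=(x_i)$ for
which $\prod_i(T-x_i)$ has this form. We have $P'=\lambda$ in the first
case and $TP'=s(P-\lambda)$ in the second. Hence the Vandermonde product
$V=\prod_{i<i'}(x_i-x_{i'})$, taken in any fixed order, satisfies
\begin{equation}\label{disc}
(-1)^{\binom{|I|}2}V^2=\begin{cases}
\lambda^{|I|}&\text{if }s=0,\\
s^{|I|}\lambda^{|I|-1}&\text{if }s>0.
\end{cases}
\end{equation}
The finite map $X_I\to\A^b\times\A^1$ is therefore an $S_I$-torsor over
$\lambda\neq0$. The scheme $X_I$ is stable under the scalings
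$x\mapsto cx$, and $\lambda$ is homogeneous of a degree $w$ prime to $p$,
namely $|I|-1$ if $s=0$ and $|I|$ otherwise. Define
\[
M_I=\lambda^{-1}(1),\qquad Y_I=\lambda^{-1}(0)_{\mathrm{red}},\qquad
\Psi_I=R\Psi_\lambda\Lambda.
\]
Then $M_I$ is smooth of dimension $b$, and $\Psi_I$ is an
$S_I$-equivariant complex on $Y_I$. We also put $X_\varnothing=\A^1$ with
coordinate $\lambda$, so that $Y_\varnothing$ is a point and
$\Psi_\varnothing=\Lambda$.

If $J\subseteq I$ and $|I\setminus J|=L$, then, with $\lambda=1$,
\begin{equation}\label{quot}
M_I/S_J=\bigl\{(x_1,\ldots,x_L,G):(T-x_1)\cdots(T-x_L)\text{ divides }P\bigr\}.
\end{equation}
Prescribing $L$ roots of $P$ prescribes the values of $G$ at $L$ distinct
points. For $L\leq b$, the variety \eqref{quot} is thus an affine-space
bundle over the space of $L$-tuples of distinct points of $\A^1$ if
$s=0$, and of $\A^1\setminus\{0\}$ if $s>0$.

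The \emph{clusters} of a geometric point $x\in\A^I$ are the nonempty
level sets of $i\mapsto x_i$. We put $B_0(x)=\{i:x_i=0\}$, which may be
empty. A point lies in $Y_I$ exactly when every cluster with nonzero
value has cardinality divisible by $p$. The set $Y_I$ is defined by
$|I|-b$ equations. The map $\varpi\colon Y_I\to\A^b$, $x\mapsto G$, is
finite and surjective, and its geometric fibers are the $S_I$-orbits.

Let $x\in Y_I(\K)$, let $B_0=B_0(x)$, and let $B_1,\ldots,B_h$ be the
clusters with nonzero value. A \emph{chart at $x$} is a
$\prod_\nu S_{B_\nu}$-equivariant isomorphism
\[
Y_{I,(x)}\cong(Y_{B_0}\times\cdots\times Y_{B_h})_{(0)}
\]
that preserves the closed sets $\{x_i=x_{i'}\}$ for $i,i'$ in the same
$B_\nu$, and $\{x_i=0\}$ for $i\in B_0$. The following lemma expresses
the independence of the clusters. It is proved in the appendix.

\begin{lemma}\label{chart}
There is a $\prod_\nu S_{B_\nu}$-equivariant isomorphism
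$X_{I,(x)}\cong(X_{B_0}\times_{\A^1}\cdots\times_{\A^1}X_{B_h})_{(0)}$
over $\A^1$ that induces a chart at $x$.
\end{lemma}

We call an equivariant complex on $Y_I$ \emph{conic} if it is isomorphic
to its pullback under every scaling.

\begin{lemma}\label{psi}
Let $|I|=s+pb$ as above.
\begin{enumerate}[label=(\roman*)]
\item The complex $\Psi_I$ is conic, lies in $D^{\geq0}$, and has depth
at least $b$. At each $x\in Y_I(\K)$, some chart identifies it
equivariantly with $\Psi_{B_0}\boxtimes\cdots\boxtimes\Psi_{B_h}$.
\item There is an $S_I$-equivariant ring isomorphism
$\cH^*(\Psi_I)_0\cong H^*(M_I,\Lambda)$.
\item If $p$ is odd, then $\Psi_I$ and $H^i(M_I,\mathbb Q_\ell)$ are
isomorphic to their twists by the sign character $\sgn$.
\item If $b\geq2$, then each connected component of $M_I$ has stabilizer
$\Gamma_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from (E5), Lemma~\ref{chart} and the homogeneity of
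$\lambda$.

(ii) By homogeneity and Lemma~\ref{tame}, wild inertia acts trivially on
$\cH^i(\Psi_I)_0$. As it is a pro-$p$ group, we may compute this stalk
with $\bar F$ replaced by the union of the fields $F(\lambda^{1/wN})$,
$p\nmid N$. The variety
$\{(x,\mu)\in X_I\times\A^1:\lambda(x)=\mu^{wN}\}$ is stable under
$(x,\mu)\mapsto(c^Nx,c\mu)$. Its open subset $\mu\neq0$ is isomorphic to
$M_I\times\mathbb G_m$ through $(x,\mu)\mapsto(\mu^{-N}x,\mu)$. Applying
(E7) to $Rj_*\Lambda$ for this open subset gives
\[
\cH^i(\Psi_I)_0=\varinjlim_NH^i(M_I\times\mathbb G_m,\Lambda).
\]
The transition maps are induced by power maps of $\mathbb G_m$, so the
limit is $H^i(M_I,\Lambda)$.

(iii) By \eqref{disc}, $V^2$ is a nonzero constant on $M_I$ and on the
geometric generic fiber of $\lambda$. Dividing $V$ by a square root of
this constant gives a locally constant function with values $\pm1$ that
transforms by $\sgn$. Multiplication by it gives the isomorphisms.

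(iv) The group $S_I$ permutes the components transitively. Their
stabilizers are doubly transitive, because \eqref{quot} is connected for
$L=2$. Choose $x\in Y_I(\K)$ with $|B_1|=p$. By (i) and (ii), the set of
components of the Milnor fiber at $x$ is $\prod_\nu\pi_0(M_{B_\nu})$. If
$\zeta^{p-1}=-1$, then the line $\{(a,a+\zeta,\ldots,a+(p-1)\zeta)\}$ is
a component of $M_{B_1}$, and a $p$-cycle preserves it. The Milnor fiber
maps equivariantly to the geometric generic fiber, which is isomorphic to
$M_I\times\operatorname{Spec}\bar F$ by scaling. Hence a $p$-cycle
preserves a component of $M_I$. By Jordan's theorems
\cite[13.3, 13.9]{Wielandt}, a primitive subgroup of $S_I$ equals $S_I$
if it contains a transposition, and contains the alternating group if it
contains a $p$-cycle with $p\leq|I|-3$. Since $|I|\geq2p$, the
stabilizers contain $\Gamma_I$. For odd $p$, they contain no odd
permutation, since $V$ is locally constant and nonzero.
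\end{proof}

\section{Cohomology of the varieties of good zero-sets}
The aim of this section is Theorem~\ref{betti}. We first show that taking
invariants on clusters preserves a fixed fraction of the depth. We then
use this in an induction on the cohomological degree.

\subsection{Marked clusters}
Let $\cE$ be an $S_I$-equivariant sheaf on $Y_I$. The stabilizer of a
geometric point $x$ is the product of the groups $S_B$ over the clusters
$B$ of $x$, and it acts on $\cE_x$. Restrictions to closed subsets are
regarded as sheaves on the ambient variety. We define three functors,
which are exact by the descriptions of their stalks.
\begin{enumerate}
\item The sheaf $\cE^\sharp=\varpi^*\bigl((\varpi_*\cE)^{S_I}\bigr)$ is
the subsheaf of $\cE$ whose stalk at $x$ consists of the vectors fixed by
the stabilizer of $x$.
\item The sheaf $\cE^0$ is the kernel of the map
$\cE\to\bigoplus_{i\neq i'}\cE|_{\{x_i=x_{i'}=0\}}$ with components
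$1-(i\,i')$. Its stalk at $x$ is $\cE_x^{S_{B_0(x)}}$.
\item For $0\leq k\leq|I|$, let $\widetilde\cE$ be the pullback of $\cE$
to $\A^k\times Y_I$, with coordinates $z_1,\ldots,z_k$ on $\A^k$.
Replacing $0$ by $z_a$ in the previous item defines
$\widetilde\cE^{z_a}$. The quotient
$Q_k\cE=\widetilde\cE/\sum_a\widetilde\cE^{z_a}$ is supported on the
closed set $Z_k$ where every $z_a$ is one of the $x_i$, and $Z_k$ is
finite over $Y_I$. Let $K^k\cE$ be the summand of the direct image of
$Q_k\cE$ on $Y_I$ on which permutations of the $z_a$ act by their sign.
Put $K^k\cE=0$ for $k>|I|$.
\end{enumerate}
Thus $K^0\cE=\cE$. An element of $(K^k\cE)_x$ is an alternating function
that assigns to each $k$-tuple $(C_1,\ldots,C_k)$ of clusters of $x$ an
element of $\cE_x/\sum_a\cE_x^{S_{C_a}}$. Let $\Delta\subseteq\A^I$ be
the line on which all coordinates agree.

\begin{lemma}\label{cech}
Let $\cF$ be an $S_I$-equivariant complex on $Y_I$.
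\begin{enumerate}[label=(\roman*)]
\item There is an exact sequence
$0\to\cE^\sharp\to\cE\to K^1\cE\to K^2\cE\to\cdots$, functorial in $\cE$.
\item If a chart identifies $\cF$ equivariantly with
$\cF_0\boxtimes\cdots\boxtimes\cF_h$, then it identifies $\cF^\sharp$,
$\cF^0$ and $K^k\cF$, respectively, with
\[
\cF_0^\sharp\boxtimes\cdots\boxtimes\cF_h^\sharp,\qquad
\cF_0^0\boxtimes\cF_1\boxtimes\cdots\boxtimes\cF_h,\qquad
\bigoplus_{k_0+\cdots+k_h=k}K^{k_0}\cF_0\boxtimes\cdots\boxtimes K^{k_h}\cF_h.
\]
\item For $k\geq2$, the depth of $K^k\cF$ equals that of its restriction
to $Y_I\setminus\Delta$. For $k\geq1$, the depth of $K^k(\cF^0)$ equals
that of its restriction to $Y_I\setminus\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The pullback of $Q_k\cE$ under each projection $\A^{k+1}\to\A^k$ maps
onto $Q_{k+1}\cE$. The differential is the alternating sum of the induced
maps. Write $\cE_x=\bigoplus_{\mathcal J}E_{\mathcal J}$, where
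$\mathcal J$ runs over sets of clusters, and the averaging idempotent of
$S_B$ acts on $E_{\mathcal J}$ as $0$ for $B\in\mathcal J$ and as $1$
otherwise. The $\mathcal J$-part of $(K^\bullet\cE)_x$ is the tensor
product of $E_{\mathcal J}$ with the augmented cochain complex of the
simplex on $\mathcal J$. It is exact unless $\mathcal J=\varnothing$, and
$E_\varnothing=\cE^\sharp_x$.

(ii) It suffices to give functorial identifications for sheaves. The
first two are equalities of subsheaves and can be read off the stalks.
For the third, pull back along the sections
$z=(x_{i_1},\ldots,x_{i_k})$. This embeds $K^k\cE$ in
$\prod_{i_1,\ldots,i_k}\cE/\sum_a\cE^{[i_a]}$, where $\cE^{[i]}$ is the
subsheaf whose stalks are the invariants under permutations of the
cluster containing $i$. The image consists of the families whose germ at
every point is alternating and depends only on the clusters of
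$i_1,\ldots,i_k$ at that point. This description uses only the group
action and the sets $\{x_i=x_{i'}\}$, so the chart preserves it. Sorting
the tuples by the number $k_\nu$ of their entries in each $B_\nu$ gives
the decomposition.

(iii) Let $\mathcal R$ be the sign part of the direct image of $Q_k\cF$
on $Z_k/S_k$, so that $K^k\cF$ is a finite direct image of $\mathcal R$.
Where $z_a=z_{a'}$, the transposition $(a\,a')$ acts trivially on the
stalk of $Q_k\cF$, and so $\mathcal R$ vanishes there. Hence $\mathcal R$
is extended by zero from the set $W$ where
$\prod_{a\neq a'}(z_a-z_{a'})\neq0$. For $k\geq2$, this set lies over
$U=Y_I\setminus\Delta$. By (E2),
\[
\dep K^k\cF=\dep\mathcal R=\dep(\mathcal R|_W)\geq\dep\bigl((K^k\cF)|_U\bigr).
\]
The reverse inequality is clear. The complex $Q_k(\cF^0)$ also vanishes
where some $z_a=0$. For $\cF^0$, we may therefore shrink $W$ by requiring
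$\prod_az_a\neq0$. It then lies over $Y_I\setminus\{0\}$ for all
$k\geq1$, and the same argument applies.
\end{proof}

Since $\lambda$ is smooth on $\A^b\times\A^1$, (E5) gives
$(\varpi_*\Psi_I)^{S_I}=\Lambda$. Consequently,
\begin{equation}\label{sharp}
\Psi_I^\sharp=\Lambda.
\end{equation}

\begin{theorem}\label{half}
If $|I|=pb$, then $\dep K^k\Psi_I\geq b/2$ for all $k\geq0$.
\end{theorem}
\begin{proof}
We use induction on $b$. The case $k=0$ follows from
Lemma~\ref{psi}(i), and the case $b=0$ is trivial. If $b=1$, then
$Y_I=\Delta$, so $K^1\Psi_I$ is a summand of $\Psi_I$ and $K^k\Psi_I=0$
for $k\geq2$.

Let $b\geq2$. At a point outside $\Delta$, every cluster is a proper
subset of $I$. By Lemmas~\ref{psi}(i) and~\ref{cech}(ii) and the
induction hypothesis, $K^k\Psi_I$ has depth at least $b/2$ on
$Y_I\setminus\Delta$. Lemma~\ref{cech}(iii) now settles all $k\geq2$.

By Lemma~\ref{cech}(i), $K^1\Psi_I$ is a successive extension of
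$\Psi_I^\sharp[1]$, $\Psi_I$ and the complexes $K^k\Psi_I[2-k]$ with
$k\geq2$. The first of these has depth at least $b-1\geq b/2$, by
\eqref{sharp} and (E3). The others also have depth at least $b/2$, which
settles $k=1$.
\end{proof}

\subsection{Admissible systems}
Let $j\colon Y_I^\circ\to Y_I$ be the open subset where all coordinates
are nonzero. It is empty unless $p$ divides $|I|$. We write $\iota_0$ for
the inclusion of the origin in $Y_I$.

\begin{definition}
An \emph{admissible system} on a finite set $\Omega$ is a family
$\cF=(\cF_I)_{I\subseteq\Omega}$ of conic $S_I$-equivariant complexes on
the varieties $Y_I$ such that, at every $x\in Y_I(\K)$, some chart gives
an equivariant isomorphism
\begin{equation}\label{adm}
\cF_I\cong\cF_{B_0}\boxtimes\Psi_{B_1}\boxtimes\cdots\boxtimes\Psi_{B_h}.
\end{equation}
It is \emph{free} if $\cF_\varnothing\in D^{\geq0}$ and
$\cF_I\cong Rj_*j^*\cF_I$ for all $I$.
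\end{definition}

For disjoint $B,J\subseteq\Omega$, let
$\iota_B\colon Y_J\to Y_{B\cup J}$ append zero coordinates indexed by
$B$. Define
\[
\cF\langle B\rangle_J=Rj_*j^*\iota_B^!\cF_{B\cup J}.
\]

\begin{lemma}\label{shift}
If $\cF$ is admissible and $\iota_0^!\cF_B\in D^{\geq a}$, then
$\cF\langle B\rangle[a]$ is a free admissible system on
$\Omega\setminus B$.
\end{lemma}
\begin{proof}
The construction commutes with scalings. A chart at $\iota_B(x)$
restricts to a chart at $x$, which matches $Y_J^\circ$ with
$Y_{B_0}^\circ\times Y_{B_1}\times\cdots\times Y_{B_h}$. Thus
\eqref{adm} for $\cF\langle B\rangle$ follows from (E4). Finally,
$\cF\langle B\rangle_\varnothing=\iota_0^!\cF_B$.
\end{proof}

\begin{lemma}\label{free}
Let $\cG$ be a free admissible system, and let $|I|=pb$.
\begin{enumerate}[label=(\roman*)]
\item We have $\cG_I\in D^{\geq0}$ and $\dep\cG_I\geq b$.
\item If $b\geq2$, then $\Gamma_I$ acts trivially on $\cH^0(\cG_I)_0$.
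\item We have $\dep\cG_I^\sharp\geq b/2$.
\item We have $\dep\cG_I^0\geq b/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both statements hold on $Y_I^\circ$ by \eqref{adm}, and $Rj_*$
preserves them.

(ii) Let $\cE=\cH^0(\cG_I)$. By (i), (E1) and (E2), no nonzero local
section of $\cE$ has support of dimension less than $b$. At a nonzero
closed point of $\Delta$, the stalk of $\cE$ is
$\cH^0(\cG_\varnothing)\otimes H^0(M_I,\Lambda)$. Hence $\Gamma_I$ acts
trivially on $\cE|_{\Delta\setminus\{0\}}$, by Lemma~\ref{psi}(iv). Let
$f\in\cE_0$, viewed as a section over $Y_{I,(0)}$, and let
$\sigma\in\Gamma_I$. The closed support of $\sigma f-f$ misses the
generic point of $\Delta_{(0)}$. Now $Y_I$ is a union of $b$-dimensional
linear spaces containing $\Delta$, so every irreducible component of
$Y_{I,(0)}$ contains that point. The support therefore has dimension less
than $b$, and $\sigma f=f$.

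(iii) If $b\leq1$, then $S_I$ acts trivially on $Y_I$, so $\cG_I^\sharp$
is a summand of $\cG_I$ and (i) applies. Let $b\geq2$. Put
$\cL=(\varpi_*\cG_I)^{S_I}$ and $D=\{G(0)=0\}\subset\A^b$. Then
$\cG_I^\sharp=\varpi^*\cL$, and $\cL$ is the derived direct image of its
restriction to $\A^b\setminus D$. By \eqref{sharp}, \eqref{adm} and
Lemma~\ref{cech}(ii), the sheaves $\varpi^*\cH^i(\cL)$ are locally
constant on $Y_I^\circ$. Since $\varpi$ is finite and surjective, the
sheaves $\cH^i(\cL)$ are locally constant on $\A^b\setminus D$.

We claim that they are tame along $D$. Choose $x$ with $b$ clusters of
cardinality $p$, one of which is $B_0$. Near $x$, the variety $Y_I$ is a
linear space whose coordinates are the cluster values
$a_0,\ldots,a_{b-1}$, and $\varpi$ sends them to the polynomial with
roots $a_\nu^p$. So $\varpi$ induces a universal homeomorphism of the
henselizations at $x$ and $\varpi(x)$. In a chart at $x$, we have
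$\cG_I^\sharp\cong\cG_{B_0}^\sharp\boxtimes\Lambda$. The first factor is
a conic complex on the line $Y_{B_0}$. By Lemma~\ref{tame}, its local
monodromy at $0$ is killed by a root of the coordinate of order prime to
$p$. Up to units, this coordinate is $a_0$, and $G(0)$ is $a_0^p$. This
proves the claim.

By (E6), $\cL|_D$ has locally constant cohomology. Thus (E3) shows that
$\varpi^*\cL$ has depth at least $b$ on $Y_I^\circ$, and that its
restriction to $\varpi^{-1}(D)$ has depth at least $b-1$. By (E1) and
(E2), $\dep\cG_I^\sharp\geq b-1\geq b/2$.

(iv) We prove $\dep K^k(\cG_I^0)\geq b/2$ for all $k\geq0$ by induction
on $b$, the case $b=0$ being trivial. At a nonzero point, $B_0$ is a
proper subset of $I$. Hence the bound holds on $Y_I\setminus\{0\}$, by
\eqref{adm}, Lemma~\ref{cech}(ii), Theorem~\ref{half} and the induction
hypothesis. Lemma~\ref{cech}(iii) settles all $k\geq1$. Since
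$(\cG_I^0)^\sharp=\cG_I^\sharp$, Lemma~\ref{cech}(i) shows that
$\cG_I^0$ is a successive extension of $\cG_I^\sharp$ and the complexes
$K^k(\cG_I^0)[1-k]$ with $k\geq1$. Part (iii) now settles $k=0$.
\end{proof}

We next remove the invariant part of a free system. Let $\chi$ range over
$\{1\}$ if $p=2$ and over $\{1,\sgn\}$ if $p$ is odd, and put
$\cE^\chi=(\cE\otimes\chi)^0\otimes\chi\subseteq\cE$. Let
$Z\subseteq Y_I$ be the closed set where $|B_0(x)|\geq2p$. We define an
exact functor $\Theta$ by the exact sequence
\begin{equation}\label{theta}
0\longrightarrow\bigoplus_\chi\cE^\chi|_Z\longrightarrow\cE|_Z
\longrightarrow\Theta\cE\longrightarrow0.
\end{equation}
The stalk of $\Theta\cE$ at $x\in Z$ is the quotient of $\cE_x$ by its
$\Gamma_{B_0(x)}$-invariants.

\begin{lemma}\label{line}
Let $\cG$ be a free admissible system. Then $\Theta\cG$ is admissible,
and for every $I$,
\[
\iota_0^!\Theta\cG_I\in D^{\geq a(I)},\qquad\text{where}\quad
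a(I)=\max\bigl\{1,\lceil|I|/(4p)\rceil\bigr\}.
\]
\end{lemma}
\begin{proof}
The functor $\Theta$ commutes with scalings, and in a chart it affects
only the first factor of \eqref{adm}. Hence $\Theta\cG$ is admissible. We
may assume that $|I|=pb$, since otherwise $\cG_I=0$. By
Lemma~\ref{free}(i) and (ii), every $\Theta\cG_B$ has its stalk at the
origin in $D^{\geq1}$. Then \eqref{adm} gives
$\Theta\cG_I\in D^{\geq1}$, and so $\iota_0^!\Theta\cG_I\in D^{\geq1}$.
This suffices for $b\leq4$.

Let $b>4$, and let $\cF$ be $\cG_I$ or one of the $\cG_I^\chi$. By
Lemma~\ref{psi}(iii), $\cG\otimes\chi$ is a free admissible system, so
Lemma~\ref{free} gives $\dep\cF\geq b/2$. The complement of $Z$ is the
disjoint union of
\[
\{G(0)\neq0\}\qquad\text{and}\qquad\{G(0)=0,\ G'(0)\neq0\}.
\]
On each of these sets, $\cF$ is locally the external product of a complex
in $D^{\geq0}$ on a point with complexes $\Psi_{B_\nu}$, where
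$\sum_{\nu\geq1}|B_\nu|\geq p(b-1)$. By (E2), both extensions by zero
have depth at least $b-1$. It follows that
$\dep(\cF|_Z)\geq\min\{b/2,b-2\}=b/2$. Now \eqref{theta} gives
$\dep\Theta\cG_I\geq b/2-1\geq b/4$, and we conclude by (E1) and (E2).
\end{proof}

\subsection{Bounds on Betti numbers}
The \emph{level} $\lev E$ of a representation $E$ of $S_I$ is the least
$L\geq0$ such that $E$ is spanned by the subspaces $E^{\Gamma_J}$ with
$J\subseteq I$ and $|I\setminus J|\leq L$. It is at most $|I|$. By
semisimplicity, the condition $\lev E\leq L$ is preserved by subquotients
and extensions.

Let $\cF$ be admissible. Filter $\cF_I$ by local cohomology along the
closed sets $\{|B_0(x)|\geq c\}$. The locus $\{|B_0(x)|=c\}$ is the
disjoint union of the sets $\iota_B(Y^\circ_{I\setminus B})$ with
$|B|=c$. The graded pieces are therefore the $S_I$-equivariant complexes
$\bigoplus_{|B|=c}\iota_{B*}\cF\langle B\rangle_{I\setminus B}$. Taking
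stalks at the origin, we obtain
\begin{equation}\label{cousin}
\lev\cH^i(\cF_I)_0\leq\max_B\Bigl(|B|+
\lev\cH^i\bigl(\cF\langle B\rangle_{I\setminus B}\bigr)_0\Bigr).
\end{equation}
Here the level on the right refers to $S_{I\setminus B}$, the maximum is
over those $B\subseteq I$ for which the group on the right is nonzero,
and an empty maximum is $0$.

\begin{theorem}\label{level}
Let $i\geq0$.
\begin{enumerate}[label=(\roman*)]
\item If $\cG$ is a free admissible system, then
$\lev\cH^i(\cG_I)_0\leq4pi+p$ for every $I$.
\item If $p$ does not divide $|I|$, then
$\lev H^i(M_I,\Lambda)\leq4pi+2p$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We use induction on $i$, for all free systems simultaneously. If
$|I|<2p$, then $|I|\leq p$ or $\cG_I=0$, and there is nothing to prove.
Otherwise $\cH^i(\cG_I)_0$ is an extension of $\cH^i(\Theta\cG_I)_0$ by a
representation of level $0$. By Lemmas~\ref{shift} and~\ref{line}, each
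system $(\Theta\cG)\langle B\rangle[a(B)]$ is free. Hence $B$ occurs in
\eqref{cousin} for $\Theta\cG$ only if $a(B)\leq i$. Since $a(B)\geq1$,
the induction hypothesis bounds the term of $B$ by
\[
|B|+4p\bigl(i-a(B)\bigr)+p\leq4pi+p.
\]

(ii) Let $|I|\equiv s\pmod p$ with $0<s<p$. For $B\subseteq I$, put
$\cF_B=\Psi_B$ if $|B|\equiv s\pmod p$, and $\cF_B=0$ otherwise. By
Lemma~\ref{psi}(i), this system is admissible, and
$\iota_0^!\cF_B\in D^{\geq c}$ for $c=\lfloor|B|/p\rfloor$. By
Lemma~\ref{shift} and part (i), the term of $B$ in \eqref{cousin} is at
most $|B|+4p(i-c)+p\leq4pi+2p$. Lemma~\ref{psi}(ii) completes the proof.
\end{proof}

\begin{theorem}\label{betti}
Let $|I|=\delta>2p$ with $p\nmid\delta$. Then
$\dim H^i(M_I,\mathbb Q_\ell)\leq(2\delta)^{24pi}$ for all $i\geq1$.
\end{theorem}
\begin{proof}
Let $b=\lfloor\delta/p\rfloor$ and $L=\min\{\delta,4pi+2p\}$, so that
$5\leq L\leq6pi$. The group $H^i(M_I,\mathbb Z_\ell)/\ell$ embeds in
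$H^i(M_I,\Lambda)$, and invariant vectors lift by averaging. By
Theorem~\ref{level} and Nakayama's lemma, $H^i(M_I,\mathbb Q_\ell)$ is
spanned by its $\Gamma_J$-invariants with $|I\setminus J|=L$. Together
with Lemma~\ref{psi}(iii), this gives
\[
\dim H^i(M_I,\mathbb Q_\ell)\leq2\binom\delta L\dim H^i(M_I/S_J,\mathbb Q_\ell).
\]
It suffices to bound the right-hand side by $(2\delta)^{4L}$.

If $L\leq b$, then $M_I/S_J$ has the cohomology of the space of $L$
distinct nonzero points of $\A^1$. Its Poincar\'e polynomial is
$\prod_{a=1}^L(1+at)$, so its total Betti number is $(L+1)!$. The
right-hand side is then at most $2(L+1)\delta^L\leq(2\delta)^{4L}$.

Let $L>b$. The smooth variety \eqref{quot} is defined in $\A^{L+b}$ by
the $L$ coefficients of the remainder of $P$ modulo $\prod_a(T-x_a)$, and
these have degree at most $\delta$. By (E8) and Poincar\'e duality, the
right-hand side is at most
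\[
12\binom\delta L2^L(L\delta+3)^{2L}
\leq12\left(\frac{3\delta}L\cdot2\cdot(1.12\,L\delta)^2\right)^L
\leq12\,(8\delta^4)^L\leq(2\delta)^{4L}.\qedhere
\]
\end{proof}

\section{Families of BCH codes attaining their designed distances}
\subsection{Designed distances up to a power of the length}
Put $\varepsilon=1$ if $p=2$, and $\varepsilon=2$ if $p$ is odd.

\begin{theorem}\label{count}
Let $\delta=s+pb$ with $0<s<p$ and $b\geq2$, let
$Q=q^m\geq(2\delta)^{50p}$, and let $\beta\in\F_Q^*$. If $p$ is odd,
assume that $(-1)^{\binom\delta2}s^\delta\beta^{\delta-1}$ is a square in
$\F_Q$. Then the number $N_\beta$ of monic $H\in\F_Q[T]$ of degree $b$
for which $\beta+T^sH(T)^p$ splits over $\F_Q$ satisfies
\[
\left|\frac{\delta!\,N_\beta}{Q^b}-\varepsilon\right|
\leq\frac{2(2\delta)^{24p}}{\sqrt Q}<1.
\]
\end{theorem}
\begin{proof}
Take $|I|=\delta$ and a prime $\ell>\delta$. The fiber
$M=\lambda^{-1}(\beta)\subseteq X_I$ is defined over $\F_Q$, and a
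scaling identifies it with $M_I$ over $\K$. The relation $G(T^p)=H(T)^p$
is a bijection on monic polynomials of degree $b$ over $\F_Q$, so
$|M(\F_Q)|=\delta!\,N_\beta$. By Lemma~\ref{psi}(iv), $M$ has
$\varepsilon$ geometric components. For odd $p$, they are the two level
sets of $V$, and they are defined over $\F_Q$ by \eqref{disc} and the
hypothesis. Hence $H_c^{2b}$ contributes $\varepsilon Q^b$ to the
Grothendieck--Lefschetz trace formula.

For $i\geq1$, Poincar\'e duality and Theorem~\ref{betti} give
$\dim H_c^{2b-i}\leq(2\delta)^{24pi}$. By Deligne's theorem
\cite{Deligne}, the Frobenius eigenvalues on this group have absolute
value at most $Q^{b-i/2}$. With
$\eta=(2\delta)^{24p}/\sqrt Q\leq1/100$, we obtain
\[
\bigl|Q^{-b}|M(\F_Q)|-\varepsilon\bigr|\leq\sum_{i\geq1}\eta^i\leq2\eta.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $\delta>2p$ be an integer with $p\nmid\delta$, and suppose that
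$q^m\geq(2\delta)^{50p}$. If $p$ and $\delta$ are both odd, suppose also
that $(-1)^{(\delta-1)/2}\delta$ is a square in $\F_{q^m}$. Then
\[
d\bigl(\cC_{(q,m,\delta)}\bigr)=\delta.
\]
\end{theorem}
\begin{proof}
We first find $\beta$ as in Theorem~\ref{count}. If $p=2$, any $\beta$
will do. If $p$ is odd and $\delta$ is even, then $\delta-1$ is odd, so
either the squares or the nonsquares will do. If both are odd, the
condition in Theorem~\ref{count} is independent of $\beta$ and is our
hypothesis. Hence $N_\beta>0$ for some $\beta$. Parts (ii) and (i) of
Lemma~\ref{zheng} give the result.
\end{proof}

The square condition holds automatically when $em$ is even. Without it,
we still obtain the following bound. It shows that the inequality
$d\leq d_B+4$ of Charpin's conjecture \cite{Charpin}, which fails in
general \cite{ZYZYX}, holds in our range.

\begin{corollary}
If $\delta>2p$ and $q^m\geq(2\delta+6)^{50p}$, then
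$d(\cC_{(q,m,\delta)})\leq\delta+3$.
\end{corollary}
\begin{proof}
Some $\delta'\in\{\delta,\ldots,\delta+3\}$ is prime to $p$, and is even
if $p$ is odd. Apply Theorem~\ref{main} to the subcode
$\cC_{(q,m,\delta')}$.
\end{proof}

\begin{corollary}\label{binary}
Let $\delta=2b+1\geq5$ and $m\geq100\log_2(2\delta)$. Then
$\cC_{(2,m,\delta)}$ has minimum distance $\delta$, and its number of
codewords of weight $\delta$ is
\[
\frac{n\,2^{mb}}{\delta!}(1+\theta),\qquad\text{where}\quad
|\theta|\leq2(2\delta)^{48}\,2^{-m/2}.
\]
\end{corollary}
\begin{proof}
Let $\cA\subseteq\F_{2^m}$ contain $0$ and have cardinality $\delta+1$.
Since $P_\cA'/P_\cA=\sum_{i\geq0}T^{-i-1}\sum_{a\in\cA}a^i$ and $|\cA|$
is even, $\cA\setminus\{0\}$ is the support of a codeword exactly when
$P_\cA'$ is a constant $\beta$, necessarily nonzero. This means that
$P_\cA=T(\beta+TH^2)$ with $H$ monic of degree $b$. The number of
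codewords is therefore $\sum_\beta N_\beta$, and Theorem~\ref{count}
applies.
\end{proof}

Table~\ref{tab} compares the values of $m$ required by Farr's condition
and by Corollary~\ref{binary}.

\begin{table}[h]
\centering
\caption{Least $m$ allowed by each condition for binary codes}\label{tab}
\begin{tabular}{@{}lrrrr@{}}
\toprule
$\delta$&$101$&$1001$&$10^4+1$&$10^6+1$\\
\midrule
Condition \eqref{farr}&$221$&$3778$&$\approx5.4\cdot10^4$&$\approx8.7\cdot10^6$\\
Corollary~\ref{binary}&$766$&$1097$&$1429$&$2094$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Designed distances of the form $q^t+1$}
\begin{theorem}\label{ddz}
Let $t\geq1$ and $m\geq50p(t+2)$. Then
\[
d\bigl(\cC_{(q,m,q^t+1)}\bigr)=d_B\bigl(\cC_{(q,m,q^t+1)}\bigr)=q^t+1.
\]
\end{theorem}
\begin{proof}
Put $\delta=q^t+1$. It suffices to show that $d=\delta$. For $t=1$, this
follows from \cite[Theorem~8]{Chen2}, which gives $d=\delta$ whenever
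$t\mid m$ and $t<m$. For $t\geq2$, we have $\delta>2p$ and
$p\nmid\delta$, and $\delta$ is even if $p$ is odd. Since
$2\delta\leq q^{t+2}$, Theorem~\ref{main} applies.
\end{proof}

\subsection{Designed distances of the form $\bigl(1+v(tp^u-1)\bigr)p^b-1$}
Theorems~6 and~7 of \cite{Zheng} treat these designed distances when
$t\leq q$ or $t-2$ is a suitable power of $q$. The same constructions can
now start from a much larger set of values of $t$.

\begin{theorem}\label{lift}
Let $l,g,h,m$ be positive integers with $l\mid g$, $g\mid h$ and
$h\mid m$. Suppose that the hypotheses of Theorem~\ref{main} hold with
$(\delta,m)$ replaced by $(t-1,l)$. Let
\[
\delta=\bigl(1+v(tp^u-1)\bigr)p^b-1,
\]
where $v$ is a positive divisor of $(q^h-1)/(q^g-1)$,
$0\leq u\leq e(g-l)$ and $0\leq b\leq e(m-h)$. Then
$d(\cC_{(q,m,\delta)})=\delta$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{zheng}(i), $\F_{q^l}$ contains an
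$\F_q$-good zero-set of cardinality $t$. Three applications of
Lemma~\ref{zheng}(iii) give such sets of cardinality $tp^u$ in
$\F_{q^g}$, then $1+v(tp^u-1)$ in $\F_{q^h}$, and finally $\delta+1$ in
$\F_{q^m}$. Apply Lemma~\ref{zheng}(i) once more.
\end{proof}

\section{Conclusion}
By counting good zero-sets, we proved that $\cC_{(q,m,\delta)}$ attains
its designed distance in the following cases:
\begin{itemize}
\item $2p<\delta\leq\frac12q^{m/(50p)}$ and $p\nmid\delta$, under the
square condition of Theorem~\ref{main};
\item $\delta=q^t+1$ and $m\geq50p(t+2)$;
\item $\delta=\bigl(1+v(tp^u-1)\bigr)p^b-1$, with parameters as in
Theorem~\ref{lift}.
\end{itemize}
We have not settled the conjecture of Ding, Du and Zhou for
$m<50p(t+2)$. Nor does Theorem~\ref{main} cover designed distances that
are divisible by $p$ or that fail the square condition. In these last two
cases, no polynomial of degree $\delta$ as in Lemma~\ref{zheng}(ii)
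splits, so other kinds of good zero-sets would have to be counted.

\appendix
\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{tame}]
We may replace $F$ by its completion $\K((\lambda))$. Let $E$ be the
fixed field of the kernel of the representation, and let $E_0=\K((\mu))$,
with $\mu^N=\lambda$, be its maximal tame subextension. By hypothesis,
every extension of $\mu\mapsto c\mu$ to the separable closure preserves
$E$. If $E\neq E_0$, then $\operatorname{Gal}(E/E_0)$ is a nontrivial
$p$-group. The Artin--Schreier classes of $E_0$ that split in $E$ then
form a nonzero finite group, stable under all the maps $\mu\mapsto c\mu$.
But each class has a unique representative of the form
$\sum_{i>0,\,p\nmid i}a_i\mu^{-i}$, so a nonzero class has an infinite
orbit. Hence $E=E_0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{chart}]
We omit the index $\nu=0$ if $B_0$ is empty. Let $a_\nu$ be the value of
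$x$ on $B_\nu$, and put $b_\nu=\lfloor|B_\nu|/p\rfloor$. The image of $x$
in $\A^b\times\A^1$ is given by $G(U)=\prod_\nu(U-a_\nu^p)^{b_\nu}$ and
$\lambda=0$. Let $(R,\mathfrak m)$ be the henselian local ring at this
point, let $\widehat R$ be its completion, and let $P\in R[T]$ be the
universal polynomial \eqref{P}. Hensel's lemma gives a factorization
$P=\prod_\nu P_\nu$ into monic polynomials with
$P_\nu\equiv(T-a_\nu)^{|B_\nu|}\pmod{\mathfrak m}$. Put
$R_\nu=R[T]/(P_\nu)$. We shall find a generator of $R_\nu$ whose
characteristic polynomial again has the form \eqref{P}.

\emph{Step 1: a formal change of coordinate.} Fix $\nu$ and put
\[
(v,\kappa)=\begin{cases}
(T-a_\nu,\ 1)&\text{if }s=0,\\
(T^{-s}-a_\nu^{-s},\ 1)&\text{if }s>0\text{ and }\nu\neq0,\\
(T,\ -s)&\text{if }s>0\text{ and }\nu=0.
\end{cases}
\]
In each case $v$ is a uniformizer of $\K[[T-a_\nu]]$, and
\[
T^{-s}P=g(v^p)+\lambda v^\kappa
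\]
for some $g\in\widehat R[[u]]$ with $g(v^p)\equiv G(T^p)\pmod\lambda$.
Modulo $\mathfrak m$, the series $g$ is $u^{b_\nu}$ times a unit. We
claim that there are a unit $H\in\widehat R[[u]]$ and a monic polynomial
$G_\nu\equiv u^{b_\nu}\pmod{\mathfrak m}$ over $\widehat R$ such that
\begin{equation}\label{normal}
g(u)=H(u)^{-\kappa}\,G_\nu\bigl(uH(u)^p\bigr).
\end{equation}
Modulo $\mathfrak m$, the right-hand side is
$u^{b_\nu}\bar H^{pb_\nu-\kappa}$. Since $p\nmid pb_\nu-\kappa$, a
solution $\bar H\in\K[[u]]^*$ exists. Suppose that \eqref{normal} holds
modulo $\mathfrak m^N$, where $N\geq1$. Add to $G_\nu$ and $H$
corrections $\dot G$ and $\dot H$ with coefficients in $\mathfrak m^N$,
where $\deg\dot G<b_\nu$. Modulo $\mathfrak m^{N+1}$, the right-hand side
changes by
\[
\bar H^{-\kappa}\,\dot G(u\bar H^p)
-\kappa\,u^{b_\nu}\bar H^{pb_\nu-\kappa-1}\dot H.
\]
The first term determines the coefficients of $1,u,\ldots,u^{b_\nu-1}$
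through an invertible triangular matrix over $\K$. The second is an
arbitrary multiple of $u^{b_\nu}$, because $p\nmid\kappa$. Hence
\eqref{normal} can be solved modulo $\mathfrak m^{N+1}$, and the claim
follows by completeness.

The step $N=1$ shows that, modulo $(\mathfrak m^2,\lambda)$, the
nonleading coefficients of $G_\nu$ are an invertible linear transform of
the coefficients of $G$ modulo $(U-a_\nu^p)^{b_\nu}$. By the Chinese
remainder theorem, $\lambda$ and the nonleading coefficients of all the
$G_\nu$ form a regular system of parameters of $\widehat R$.

Let $\widetilde P_\nu$ be the polynomial \eqref{P} for the set $B_\nu$
with parameters $(G_\nu,\lambda)$, and put $y_\nu=vH(v^p)$. By
\eqref{normal},
\[
G_\nu(y_\nu^p)+\lambda y_\nu^\kappa=H(v^p)^\kappa\,T^{-s}P.
\]
Hence $\widetilde P_\nu(y_\nu)$ is a unit multiple of $P$ in
$\widehat R[[v]]$, and it vanishes in
$R_\nu\otimes_R\widehat R=\widehat R[[v]]/(P)$. The element $y_\nu$
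generates the maximal ideal of $R_\nu/\mathfrak mR_\nu$. Moreover,
$y_0=T\xi$ for a unit $\xi$.

\emph{Step 2: approximation.} The relations $\widetilde P_\nu(y_\nu)=0$
and $y_0=T\xi$ form a finite system of polynomial equations over $R$. Its
unknowns are the coefficients of the $G_\nu$ and the coordinates of the
$y_\nu$ and $\xi$ in the free modules $R_\nu$. By Artin's approximation
theorem \cite[Theorem~1.10]{Artin}, there is a solution over $R$ that
agrees with the formal one modulo $\mathfrak m^2$. We now use this
solution. Then $\xi$ is still a unit, and $y_\nu$ generates the
$R$-algebra $R_\nu$ by Nakayama's lemma. Comparing ranks gives
$R_\nu\cong R[y]/(\widetilde P_\nu)$. Also, $\lambda$ and the nonleading
coefficients of the $G_\nu$ still form a regular system of parameters.
They identify $\operatorname{Spec}R$ with the henselization of
$\prod_\nu\A^{b_\nu}\times\A^1$ at the origin.

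\emph{Step 3: ordering the roots.} As an $R$-scheme, $X_{I,(x)}$
parametrizes the factorizations $P_\nu=\prod_{i\in B_\nu}(T-x_i)$ for all
$\nu$. By Step~2, the other henselization in the lemma parametrizes the
corresponding factorizations of the $\widetilde P_\nu$. In $R_\nu$, write
$y_\nu=f_\nu(T)$ and $T=f_\nu^*(y_\nu)$ with polynomials $f_\nu,f_\nu^*$
over $R$. Since $P_\nu$ and $\widetilde P_\nu$ are the characteristic
polynomials of $T$ and $y_\nu$, applying $f_\nu$ and $f_\nu^*$ to the
roots gives mutually inverse equivariant isomorphisms of these
$R$-schemes. They preserve equalities between roots in the same cluster.
They also preserve the vanishing of roots in $B_0$, because $y_0=T\xi$.
Hence they induce a chart.
\end{proof}

\end{document}
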